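\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sE}{\mathscr{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Thresholds for Shifted NLEPs]{Sharp Stability Thresholds for Shifted Nonlocal Eigenvalue Problems in the Gierer-Meinhardt System with an Activator Boundary Flux}
\author{Claude}
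\date{Autonomous unpublished manuscript}
\keywords{Gierer-Meinhardt system, boundary spike, nonlocal eigenvalue problem (NLEP), spectral measure}

\begin{abstract}
A boundary flux of activator in the singularly perturbed one-dimensional Gierer-Meinhardt system produces boundary spikes whose stability is governed by a shifted nonlocal eigenvalue problem (NLEP). Gomez and Wei proved stability for a bounded range of the multiplier in this NLEP, conjectured the sharp threshold, and asked for a theory of NLEP systems with unequal shifts. We prove their conjecture and provide such a theory. More generally, we determine the exact stability threshold for all exponents $p>1$ and $r\geq2$, all non-negative shifts, and Neumann or Robin boundary conditions. For $r\geq\max\{2,(p-1)/2\}$ and an instantaneous inhibitor we show that the unstable eigenvalues of an NLEP system are real, and we count them by the inertia of one explicit matrix. In particular the stability of a two-boundary-spike pattern, symmetric or not, is decided by the sign of a single derivative.
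\end{abstract}

\maketitle

\section{Introduction}

The Gierer-Meinhardt (GM) model \cite{GM} describes the formation of patterns by a slowly diffusing activator $u$ that promotes its own production and that of a rapidly diffusing inhibitor $v$. On the unit interval it can be written as
\begin{subequations}\label{eq:gm}
\begin{gather}
u_t=\varepsilon^2u_{xx}-u+u^pv^{-q},\qquad \tau v_t=Dv_{xx}-v+\varepsilon^{-1}u^rv^{-s},\qquad 0<x<1,\\
-\varepsilon u_x(0)+\kappa_Lu(0)=A,\qquad \varepsilon u_x(1)+\kappa_Ru(1)=B,\qquad v_x(0)=v_x(1)=0,
\end{gather}
\end{subequations}
where $p>1$, $q,r,D>0$, $qr>(p-1)(s+1)$, and $s,\tau,\kappa_L,\kappa_R,A,B\geq0$. The prototypical exponents are $(p,q,r,s)=(2,1,2,0)$.

For $\varepsilon\ll1$ the activator concentrates in spikes, and their stability on an $\mathcal O(1)$ timescale is determined by a nonlocal eigenvalue problem (NLEP) \cite{Wei,IWW}. Under homogeneous Neumann conditions the scalar NLEP with a constant multiplier is now completely understood. Chi, Kong, and Wei \cite{CKW} recently classified it for all $p,r>1$. For real multipliers they found that the threshold is a zero eigenvalue crossing if $r\geq(p-1)/2$ and a Hopf bifurcation otherwise.

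Much less is known for other boundary conditions. Maini, Wei, and Winter \cite{MWW} showed that homogeneous Robin conditions can destabilize a near-boundary spike. Gomez and Wei \cite{GW} showed that a flux $A>0$ produces a boundary spike whose profile is a homoclinic shifted by some $y_0>0$, and they derived a \emph{shifted} NLEP with multiplier $\mu$. For $p=r=2$ and Neumann conditions they proved the following. If $y_0<y_{0c}=\log(2+\sqrt3)$, the NLEP is unstable for $0\leq\mu<\mu_c$ and stable for $\mu_1<\mu<\mu_2$, where the thresholds are explicit and $\mu_c<\mu_1$. If $y_0>y_{0c}$, it has no unstable real eigenvalue and it is stable for $0\leq\mu<\mu_1$. Gomez, Mei, and Wei \cite{GMW} obtained partial results for inhomogeneous Robin conditions. Two problems were posed in \cite[\S6]{GW}. The first is to prove the conjecture that stability holds for every $\mu>\mu_c$. The second is to treat NLEP systems with unequal shifts, which cannot be diagonalized.

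In this paper we solve both problems. Theorem \ref{thm:scalar} gives the exact stability threshold of the shifted NLEP for all $p>1$, $r\geq2$, $y_0\geq0$, and Robin coefficients $\kappa\geq0$. When $r\geq(p-1)/2$ the threshold is $\mu_c$, which proves the conjecture, and this condition on $r$ is sharp. Theorem \ref{thm:index} counts the unstable eigenvalues of a system with any number of spikes and arbitrary non-negative shifts when $\tau=0$. Theorem \ref{thm:tau} identifies the patterns that are stable for every $\tau\geq0$.

Like \cite{CKW}, we write the characteristic function of the NLEP as the Cauchy transform of a signed spectral measure and compare its positive and negative parts. In \cite{CKW} the signs are read from Gamma function formulas, which are specific to the unshifted Neumann problem. Our main new ingredient is a recurrence argument showing that the spectral transforms of high powers of the shifted profile are positive and monotone. It leads to a splitting of the measure into two parts that can be controlled separately. For systems we use an idea familiar from the control theory of negative imaginary systems \cite{LP}: a sign condition on the imaginary part of each component reduces the stability of the coupled problem to a matrix condition at $\lambda=0$. In the special case $y_0=\kappa=0$, Theorem \ref{thm:scalar} is contained in \cite{CKW}.

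The paper is arranged as follows. In \S\ref{sec:nlep} we recall the formal reduction of \eqref{eq:gm} to an NLEP system. All of our theorems concern the resulting NLEPs. We analyze the scalar problem in \S\ref{sec:scalar} and systems in \S\ref{sec:systems}. In \S\ref{sec:examples} we apply the results to one- and two-spike patterns and show that the restriction $y_0\geq0$ cannot be dropped. We close in \S\ref{sec:discussion} with some open problems.

\section{Multi-Spike Patterns and their Linear Stability}\label{sec:nlep}

In this section we fix notation and recall the matched asymptotic reduction of \cite{GW,GMW}, written for general exponents. Let $\sigma\equiv(p-1)/2$ and let
\[
w_c(y)=(\sigma+1)^{1/(p-1)}\sech^{1/\sigma}(\sigma y)
\]
be the homoclinic solution of $w_c''-w_c+w_c^p=0$. For a shift $y_0\geq0$ and a coefficient $\kappa\geq0$ we define
\begin{gather*}
w(y)\equiv w_c(y+y_0),\qquad f\equiv w^{r-1},\qquad g\equiv(p-1)w^p,\qquad I\equiv\int_0^\infty w^r,\\
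L\phi\equiv\phi''-\phi+pw^{p-1}\phi,\qquad \sB\phi\equiv\phi'(0)-\kappa\phi(0),\qquad\langle\phi,\psi\rangle\equiv\int_0^\infty\phi\psi .
\end{gather*}
We write $\sL$ for the self-adjoint realization of $L$ in $L^2(0,\infty)$ with $\sB\phi=0$. Its essential spectrum is $(-\infty,-1]$.

Consider spikes at $0\leq x_1<\dots<x_N\leq1$, and attach a subscript $j$ to the above quantities for the $j$th spike. Interior spikes have zero shift and $\kappa_j=0$. Near $x_j$ one has $v\sim\xi_j$ and $u\sim\xi_j^{q/(p-1)}w_j(|x-x_j|/\varepsilon)$. Let $G_\omega$ be the Neumann Green's function of $\omega^2-\partial_x^2$ on $(0,1)$, let $\sG_\omega=(G_\omega(x_i,x_j))$, and let $\omega_\lambda=\sqrt{(1+\tau\lambda)/D}$. The heights and shifts satisfy
\[
D\sG_{\omega_0}^{-1}\bm\xi=(b_j\xi_j)_{j=1}^N,\qquad -\xi_j^{q/(p-1)}\sB_jw_j=A_j,\qquad b_j\equiv\chi_jI_j\xi_j^{qr/(p-1)-s-1}.
\]
Here $\chi_j=1$ and $A_j\in\{A,B\}$ for a boundary spike, while $\chi_j=2$ and $A_j=0$ for an interior spike. We assume that all shifts are non-negative, which is automatic for Neumann conditions.

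We linearize, keep only even perturbations of the interior spikes, and rescale the activator perturbation $\phi_j$ at each spike. With $\psi_j$ the inhibitor perturbation at $x_j$, this gives
\begin{equation}\label{eq:system}
\sL_j\phi_j-\psi_jg_j=\lambda\phi_j,\qquad (\sK\bm\psi)_j=\gamma_j\frac{\langle f_j,\phi_j\rangle}{I_j},\qquad j=1,\dots,N,
\end{equation}
where $\sK\equiv D\sG_{\omega_\lambda}^{-1}+s\diag(b_j)$ and $\gamma_j\equiv qrb_j/(p-1)>0$. For the prototypical exponents and Neumann conditions this is the NLEP system of \cite[\S3]{GW}. When $N=1$ and $\tau=0$ it takes the form of the \emph{shifted NLEP}
\begin{equation}\label{eq:nlep}
\sL\phi-\mu(p-1)\frac{\int_0^\infty w^{r-1}\phi}{\int_0^\infty w^r}\,w^p=\lambda\phi,\qquad\phi'(0)=\kappa\phi(0).
\end{equation}
We call an NLEP \emph{stable} if it has no eigenvalue with $\Re\lambda\geq0$.

Both problems reduce to algebraic equations. Define
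\[
\sF(\lambda)\equiv I^{-1}\langle f,(\sL-\lambda)^{-1}g\rangle,\qquad \sJ(\lambda)\equiv\sK-\diag(\gamma_j\sF_j(\lambda)).
\]
By the Weinstein-Aronszajn formula \cite[IV.6]{Kato}, the algebraic multiplicity of $\lambda\notin(-\infty,-1]$ as an eigenvalue of \eqref{eq:nlep} is its multiplicity as an eigenvalue of $\sL$ plus the order of $1-\mu\sF$ at $\lambda$. Poles count with negative order. The same holds for \eqref{eq:system} with a constant invertible $\sK$, using $\bigoplus_j\sL_j$ and $\det\sJ$.

\section{Sharp Stability and Instability Results for the Shifted NLEP}\label{sec:scalar}

In this section we determine the stability of \eqref{eq:nlep} for $p>1$, $r\geq2$, $\kappa\geq0$, and $y_0\geq0$. Put $T(y)\equiv\tanh\sigma(y+y_0)$, $T_0\equiv T(0)$, and $n\equiv-w'=wT$. Then $n>0$ for $y>0$, and
\[
Ln=0,\qquad Lw=g,\qquad \sB n=w(0)\Delta,\qquad \sB w=-(\kappa+T_0)w(0),
\]
where
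\begin{equation}
\Delta\equiv\sigma-(\sigma+1)T_0^2-\kappa T_0 .
\end{equation}
The number $\Delta$ is decreasing in $y_0$ and vanishes at a unique $y_{0c}>0$. We call the shift \emph{small} if $y_0<y_{0c}$, that is $\Delta>0$, and \emph{large} otherwise. If $\Delta\neq0$ then $\sL$ is invertible and
\begin{equation}\label{eq:F0}
\sL^{-1}g=w+\theta n,\qquad \sF(0)=1+\frac{\theta w(0)^r}{rI},\qquad\theta\equiv\frac{\kappa+T_0}{\Delta}.
\end{equation}
For a small shift we have $\theta\geq0$, and we set $\mu_c\equiv1/\sF(0)\in(0,1]$.

\begin{theorem}\label{thm:scalar}
Let $p>1$, $r\geq2$, $\kappa\geq0$, $y_0\geq0$, and $\mu>0$.
\begin{enumerate}
\item[(i)] If $y_0\geq y_{0c}$ then all eigenvalues of \eqref{eq:nlep} are real and negative.
\item[(ii)] If $y_0<y_{0c}$ and $\sF'(0)\geq0$ then \eqref{eq:nlep} is stable if and only if $\mu>\mu_c$. For $\mu<\mu_c$ it has exactly one eigenvalue in $\Re\lambda\geq0$, which is simple and positive.
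\item[(iii)] If $y_0<y_{0c}$ and $\sF'(0)<0$ then there is a finite $\mu_H>\mu_c$ such that \eqref{eq:nlep} is stable if and only if $\mu>\mu_H$. It has one unstable eigenvalue for $\mu<\mu_c$ and two for $\mu_c<\mu<\mu_H$. At $\mu_H$ a simple conjugate pair crosses the imaginary axis transversally.
\end{enumerate}
If $r\geq(p-1)/2$ then (iii) never occurs. If $r<(p-1)/2$ then (iii) occurs for all sufficiently small $y_0$ and $\kappa$.
\end{theorem}

For $p=r=2$ and $\kappa=0$ we have $T_0=\tanh(y_0/2)$, $\Delta=(1-3T_0^2)/2$, and $I=\frac32(1-T_0)^2(2+T_0)$. We thus obtain the conjecture of \cite{GW}.

\begin{corollary}\label{cor:conj}
Let $p=r=2$, $\kappa=0$, and $\mu>0$. For every $y_0\geq0$ the NLEP \eqref{eq:nlep} is stable if and only if
\[
\mu>\frac{2(2+T_0)(1-3T_0^2)}{(1-T_0)(4+9T_0+3T_0^2)}.
\]
\end{corollary}

We prove Theorem \ref{thm:scalar} through four lemmas.

\subsection{The Local Operator and its Spectral Transform}

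For real $\Lambda$ let $\Phi(y;\Lambda)$ solve $L\Phi=\Lambda\Phi$ with $\Phi(0)=1$ and $\Phi'(0)=\kappa$, and write
\[
\widehat h(\Lambda)\equiv\int_0^\infty h(y)\Phi(y;\Lambda)\,dy .
\]
By Weyl-Titchmarsh theory \cite[Ch.~9]{Teschl} there is a positive measure $\rho$ on the spectrum of $\sL$ such that $h\mapsto\widehat h$ extends to a unitary map onto $L^2(\rho)$ that turns $\sL$ into multiplication by $\Lambda$.

The potential decays exponentially. Hence $\Phi$ grows at most linearly in $y$ when $\Lambda$ is in the spectrum, and $\Phi=\mathcal O(e^{\sqrt{1+\Lambda}\,y})$ for any $\Lambda>-1$. Suppose that $h$, $h'$, and $h''$ are $\mathcal O(e^{-my})$ with $m>0$. If $\Lambda$ is in the spectrum, or if $\Lambda<m^2-1$, then $\widehat h(\Lambda)$ converges absolutely and Green's identity gives
\begin{equation}\label{eq:green}
\widehat{Lh}(\Lambda)=\Lambda\widehat h(\Lambda)-\sB h .
\end{equation}
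From $w'^2=w^2-\frac{2}{p+1}w^{p+1}$ we obtain the classical identity
\[
Lw^m=(m^2-1)w^m+c_mw^{m+p-1},\qquad c_m\equiv\frac{(p+1-2m)(p+m)}{p+1}.
\]
Writing $W_m\equiv\widehat{w^m}$, we deduce from \eqref{eq:green} the recurrence
\begin{equation}\label{eq:rec}
(m^2-1-\Lambda)W_m(\Lambda)=\beta_m-c_mW_{m+p-1}(\Lambda),\qquad\beta_m\equiv(mT_0+\kappa)w(0)^m\geq0 .
\end{equation}

Let $\Lambda_0$ be the maximum of the spectrum of $\sL$. By Sturm's oscillation theorem $\Phi(\cdot;\Lambda_0)>0$. The next lemma adapts the comparison with $w'$ used in \cite[Lemmas 4.1 and 4.2]{GW}.

\begin{lemma}\label{lem:local}
A nontrivial decaying solution of $LZ=EZ$ with $E\geq0$ has no zero in $(0,\infty)$. The spectrum of $\sL$ other than $\Lambda_0$ is negative. Moreover $\Lambda_0$ has the sign of $\Delta$, and $\Lambda_0\leq(\sigma+1)^2-1$.
\end{lemma}

\begin{proof}
If $b>0$ were the last zero of $Z$, with $Z>0$ beyond it, then
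\[
0\leq E\int_b^\infty nZ=\int_b^\infty(nLZ-ZLn)=-n(b)Z'(b)<0 .
\]
This proves the first claim. The second follows since non-principal eigenfunctions change sign.

The quadratic form of $\sL$ at $n$ equals $n(0)w(0)\Delta$, so $\Delta\geq0$ implies $\Lambda_0\geq0$. In particular $\Delta<0$ if $\Lambda_0=-1$. In all cases \eqref{eq:green} gives $\Lambda_0\widehat n(\Lambda_0)=w(0)\Delta$ with $\widehat n(\Lambda_0)>0$, so the signs agree. The last claim is \eqref{eq:rec} at $\Lambda=\Lambda_0$ with $m=\sigma+1$, for which $c_m=0$.
\end{proof}

The following lemma is the key step. It is here that we use $y_0\geq0$.

\begin{lemma}\label{lem:pos}
If $m>\sigma+1$ then $W_m$ is positive and strictly increasing on $(-\infty,m^2-1)$. This interval contains the spectrum of $\sL$.
\end{lemma}

\begin{proof}
Fix $\Lambda<\Lambda'<m^2-1$. Let $h$ be either $\Phi(\cdot;\Lambda)$ or
\[
\Phi(\cdot;\Lambda')-\Phi(\cdot;\Lambda)=\tfrac12(\Lambda'-\Lambda)y^2+\mathcal O(y^3).
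\]
In both cases $h>0$ on some interval $(0,\delta]$. Since $w$ is strictly decreasing, for $M>m$ we have
\[
\int_0^\infty w^Mh\geq w(\delta/2)^M\int_0^{\delta/2}h-w(\delta)^{M-m}\int_\delta^\infty w^m|h|,
\]
and this is positive for large $M$. Thus $0<W_M(\Lambda)<W_M(\Lambda')$ for $M=m+j(p-1)$ with $j$ large. For every $M\geq m$ we have $c_M<0$, so \eqref{eq:rec} reads
\[
W_M(\Lambda)=\frac{\beta_M+|c_M|W_{M+p-1}(\Lambda)}{M^2-1-\Lambda}.
\]
Both inequalities therefore pass from $M+p-1$ to $M$. After $j$ steps we reach $M=m$. The last statement follows from Lemma \ref{lem:local}.
\end{proof}

\subsection{The Sign of the Spectral Measure}

For $h\in L^2$ define the finite signed measure $d\nu_h\equiv I^{-1}\widehat h\,\widehat g\,d\rho$, and let $\nu\equiv\nu_f$. Then
\begin{equation}\label{eq:cauchy}
\sF(\lambda)=\int\frac{d\nu(\Lambda)}{\Lambda-\lambda},\qquad\nu(\mathbb R)=I^{-1}\langle f,g\rangle>0 .
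\end{equation}
Since $p>\sigma+1$, Lemma \ref{lem:pos} gives $\widehat g>0$ on the spectrum. Hence $\nu_h$ has the sign of $\widehat h$. If $\Lambda_0\geq0$ then $\nu_0\equiv\nu(\{\Lambda_0\})>0$ and $\sF$ has a simple pole at $\Lambda_0$, so that $\Lambda_0$ is not an eigenvalue of \eqref{eq:nlep} for $\mu>0$. We denote the negative part of $\nu$ by $\nu^-$.

\begin{lemma}\label{lem:measure}
Let $E\equiv r(r-2)\geq0$. If $\Lambda_0\leq E$ then $\nu\geq0$. If $\Lambda_0>E$ then the following hold.
\begin{enumerate}
\item[(a)] There is $\Lambda_*\in(0,\infty]$ such that $\nu\leq0$ on $(-\Lambda_*,0)$ and $\nu\geq0$ on $(-\infty,-\Lambda_*]$.
\item[(b)] $\nu_0>\nu^-(\mathbb R)$.
\item[(c)] $\Re[(\Lambda_0-i\lambda_I)\sF(i\lambda_I)]>0$ for all real $\lambda_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=r-1$, so that $f=w^m$ and $E=m^2-1$. If $m>\sigma+1$ then $\Lambda_0<E$, and $\nu\geq0$ by Lemma \ref{lem:pos}. Assume now that $m\leq\sigma+1$ and put $k\equiv c_mw^{m+p-1}\geq0$. Since $m+p-1>\sigma+1$, the function $\widehat k$ is non-negative and non-decreasing on an interval containing both $E$ and the spectrum. On the spectrum \eqref{eq:rec} reads
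\begin{equation}\label{eq:fhat}
(E-\Lambda)\widehat f(\Lambda)=\beta_m-\widehat k(\Lambda).
\end{equation}
If $\Lambda_0\leq E$ then the right side is non-negative at $\Lambda_0$, because $\widehat f(\Lambda_0)>0$. It is then non-negative for all $\Lambda\leq\Lambda_0$, and so $\nu\geq0$.

Suppose that $\Lambda_0>E$. Then $m<\sigma+1$, $k>0$, and $E$ is not in the spectrum. Part (a) follows from \eqref{eq:fhat} and the monotonicity of $\widehat k$.

For (b) and (c) we split $f$ using two other solutions of $(L-E)h=k$. Let $Z\sim e^{-my}$ be the decaying solution of $LZ=EZ$, which is positive on $(0,\infty)$ by Lemma \ref{lem:local}. Define
\[
U(y)\equiv Z(y)\int_y^\infty\frac{1}{Z(y')^2}\Bigl(\int_{y'}^\infty Zk\Bigr)dy',\qquad V\equiv(\sL-E)^{-1}k .
\]
The function $U$ is positive for $y>0$, and it extends smoothly to $y=0$ as a solution of the differential equation. Together with its derivatives it is $\mathcal O(e^{-(m+p-1)y})$. We may therefore apply \eqref{eq:green} to $U$ at $\Lambda=E$, which gives $\sB U=-\widehat k(E)$. On the spectrum it follows that
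\begin{equation}\label{eq:UV}
\widehat U(\Lambda)=\frac{\widehat k(E)-\widehat k(\Lambda)}{E-\Lambda}>0,\qquad\widehat V(\Lambda)=\frac{\widehat k(\Lambda)}{\Lambda-E}.
\end{equation}
Thus $\nu_U\geq0$, while $\nu_V$ is positive at $\Lambda_0$ and non-positive elsewhere.

Next write $f=U+\alpha Z$ and $V=U+\alpha'Z$. Comparing decay rates shows that $\alpha>0$. By \eqref{eq:fhat} and \eqref{eq:UV},
\[
(\alpha'-\alpha)\widehat Z(\Lambda_0)=\frac{\beta_m}{\Lambda_0-E}\geq0,
\]
so $\alpha'\geq\alpha$. Hence $V\geq f>0$ and
\[
f=aV+(1-a)U,\qquad \nu=a\nu_V+(1-a)\nu_U,\qquad a\equiv\alpha/\alpha'\in(0,1].
\]
This gives $\nu_0-\nu^-(\mathbb R)\geq a\nu_V(\mathbb R)=aI^{-1}\langle V,g\rangle>0$, which is (b).

Finally, the quantity in (c) is the integral of $(\Lambda_0\Lambda+\lambda_I^2)/(\Lambda^2+\lambda_I^2)$ against $\nu$. This function equals $1$ at $\Lambda_0$, and it lies between $\Lambda_0/\Lambda$ and $1$ for $\Lambda<0$. Its integral against $\nu_V$ is thus at least $\nu_V(\mathbb R)>0$. By \eqref{eq:F0}, its integral against $\nu_U$ is at least
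\[
\Lambda_0\int\frac{d\nu_U}{\Lambda}=\frac{\Lambda_0}{I}\langle U,w+\theta n\rangle>0 .\qedhere
\]
\end{proof}

We can now locate the points of the right half-plane at which $\sF$ is real.

\begin{lemma}\label{lem:imag}
If $\Delta\leq0$, or if $\Delta>0$ and $\sF'(0)\geq0$, then
\begin{equation}\label{eq:NI}
\Im\sF(\lambda)>0\quad\text{for }\Re\lambda\geq0,\ \Im\lambda>0,\qquad\sF'(\lambda)>0\quad\text{for }\lambda\in(0,\infty)\setminus\{\Lambda_0\}.
\end{equation}
If $\Delta>0$ and $\sF'(0)<0$ then $\sF(i\lambda_I)$ is real for exactly one $\lambda_I=\lambda_H>0$. At this point $\sF(i\lambda_H)>0$ and $\Re\sF'(i\lambda_H)>0$.
\end{lemma}

\begin{proof}
If $\nu\geq0$ then \eqref{eq:NI} is immediate from \eqref{eq:cauchy}, and $\sF'(0)<0$ is impossible. This covers $\Delta\leq0$. We may therefore assume that $\Lambda_0>E$. We have
\[
\Im\sF(i\lambda_I)=\lambda_IS(\lambda_I^2),\qquad S(z)\equiv\int\frac{d\nu}{\Lambda^2+z},\qquad S(0)=\sF'(0).
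\]
We claim that a positive multiple of $S$ has positive derivative on $z\geq0$. If $\Lambda_*<\Lambda_0$, then by Lemma \ref{lem:measure}(a) the measure $(\Lambda^2-\Lambda_*^2)\,d\nu$ is non-negative and has an atom at $\Lambda_0$. Hence
\[
\frac{d}{dz}\bigl[(\Lambda_*^2+z)S\bigr]=\int\frac{\Lambda^2-\Lambda_*^2}{(\Lambda^2+z)^2}\,d\nu>0 .
\]
If $\Lambda_*\geq\Lambda_0$ we use instead
\[
\frac{d}{dz}\bigl[(\Lambda_0^2+z)^2S\bigr]=\int\Bigl[1-\Bigl(\frac{\Lambda^2-\Lambda_0^2}{\Lambda^2+z}\Bigr)^2\Bigr]d\nu\geq\nu_0-\nu^-(\mathbb R)>0 .
\]
Indeed, the integrand is at most $1$, it equals $1$ at $\Lambda_0$, and it is non-negative on $(-\infty,-\Lambda_*]$. This proves the claim.

Suppose that $S(0)<0$. Since $zS(z)\to\nu(\mathbb R)>0$ as $z\to\infty$, the function $S$ has exactly one zero $\lambda_H^2$, and $\Re\sF'(i\lambda_H)=2\lambda_H^2S'(\lambda_H^2)>0$. Lemma \ref{lem:measure}(c) gives $\sF(i\lambda_H)>0$.

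Suppose that $S(0)\geq0$. Then $S>0$ for $z>0$. The function $\Im\sF$ is harmonic in the open first quadrant and tends to zero at infinity. It is positive on the positive imaginary axis and vanishes on $[0,\infty)\setminus\{\Lambda_0\}$. Its lower limit at $\Lambda_0$ is non-negative, because $\Im[\nu_0/(\Lambda_0-\lambda)]>0$ and the remainder of $\sF$ is analytic there and real on the real axis. The strong minimum principle now gives the first inequality in \eqref{eq:NI}, and Hopf's boundary lemma gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
(i) Here $\nu\geq0$ and $\Lambda_0\leq0$. By \eqref{eq:cauchy}, $\sF$ is non-real off the real axis and negative on $(\Lambda_0,\infty)$. If $\Lambda_0=0$ we have already seen that $0$ is not an eigenvalue.

(ii) By \eqref{eq:NI} all eigenvalues in $\Re\lambda\geq0$ are real. Moreover $\sF$ increases from $1/\mu_c$ to $+\infty$ on $[0,\Lambda_0)$, and from $-\infty$ to $0$ on $(\Lambda_0,\infty)$. Thus $\mu\sF=1$ has one non-negative root if $\mu\leq\mu_c$ and none otherwise. For $\mu<\mu_c$ this root is positive and simple.

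(iii) The eigenvalues in $\Re\lambda\geq0$ are bounded locally uniformly in $\mu$, and there is exactly one for small $\mu$. Their number can change only when one of them is on the imaginary axis. By Lemma \ref{lem:imag} this happens only at $\mu_c$, with $\lambda=0$, and at $\mu_H\equiv1/\sF(i\lambda_H)>0$, with $\lambda=\pm i\lambda_H$. These roots are simple and satisfy $d\lambda/d\mu=-1/(\mu^2\sF'(\lambda))$. As $\mu$ increases, one eigenvalue therefore enters the right half-plane at $\mu_c$ and two leave it at $\mu_H$. In particular at least two are unstable just below $\mu_H$, which forces $\mu_H>\mu_c$. The counts follow.

The final assertions concern the sign of $\sF'(0)$ and are proved in Appendix \ref{app:slope}.
\end{proof}

In cases (i) and (ii) the proof also shows that every eigenvalue satisfies $\Re\lambda\leq\Lambda_0$. This bound was observed numerically in \cite[Appendix B]{GW}.

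\section{Stability Results for Systems of Shifted NLEPs}\label{sec:systems}

In this section we study \eqref{eq:system}, where the shifts and Robin coefficients may all be different. We assume that $r\geq\max\{2,(p-1)/2\}$, so that every $\sF_j$ satisfies \eqref{eq:NI}.

We first record a property of $\sK$. Given $\bm c\in\mathbb C^N$, let $\Psi$ be the combination of the functions $G_{\omega_\lambda}(\cdot,x_j)$ with $\Psi(x_j)=c_j$. Integrating by parts gives
\begin{equation}\label{eq:K}
\bm c^*\sK\bm c=\int_0^1\bigl(D|\Psi_x|^2+(1+\tau\lambda)|\Psi|^2\bigr)dx+s\sum_jb_j|c_j|^2 .
\end{equation}
Hence $\Re\,\bm c^*\sK\bm c\geq C|\bm c|^2$ for some $C>0$, uniformly in $\tau\geq0$ and $\Re\lambda\geq0$. For $\tau=0$ the matrix $\sK$ is constant, real symmetric, and positive definite.

Apply the Weinstein-Aronszajn formula with $\sK$ frozen at each $\lambda$. It shows that the eigenvalues of \eqref{eq:system} in $\Re\lambda\geq0$ are the zeros of the analytic function
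\[
\sE(\lambda)\equiv\det\sJ(\lambda)\prod_{j:\,\Delta_j\geq0}(\Lambda_{0,j}-\lambda).
\]
We count them by their order, which is the algebraic multiplicity when $\tau=0$.

Let $N_+$ be the number of spikes with a small shift, including all interior spikes. Let $\sJ_0$ be the matrix $\sJ(0)$, after deleting the row and column of any spike with $\Delta_j=0$. Its entries are explicit by \eqref{eq:F0}. An empty matrix is regarded as invertible. For a symmetric matrix, $n_-$ and $n_0$ denote the numbers of negative and zero eigenvalues.

\begin{theorem}\label{thm:index}
Let $\tau=0$. All eigenvalues of \eqref{eq:system} in $\Re\lambda\geq0$ are real, and the number of positive eigenvalues is
\[
N_+-n_-(\sJ_0)-n_0(\sJ_0).
\]
Zero is an eigenvalue if and only if $\sJ_0$ is singular. In particular \eqref{eq:system} is stable if and only if $n_-(\sJ_0)=N_+$.
\end{theorem}

\begin{proof}
If $\Re\lambda\geq0$, $\Im\lambda\neq0$, and $\bm c\neq0$, then \eqref{eq:NI} gives
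\[
\Im\,\bm c^*\sJ(\lambda)\bm c=-\sum_j\gamma_j|c_j|^2\Im\sF_j(\lambda)\neq0 .
\]
Hence $\sJ(\lambda)$ is invertible and $\lambda$ is not an eigenvalue.

For real $\lambda>0$ away from its poles, $\sJ$ is symmetric and $\sJ'$ is negative definite. We follow $n_-(\sJ(\lambda))$ as $\lambda$ increases. Fix $\lambda_*\geq0$, let $P$ be the possibly empty set of indices with $\Lambda_{0,j}=\lambda_*$, and let $Q$ be its complement. Near $\lambda_*$ we have
\[
\sJ_{PP}=\frac{\diag(\gamma_j\nu_{0,j})}{\lambda-\lambda_*}+\mathcal O(1).
\]
This block is negative definite to the left of $\lambda_*$ and positive definite to the right. Its inverse is analytic and vanishes at $\lambda_*$. The Schur complement $\sS\equiv\sJ_{QQ}-\sK_{QP}\sJ_{PP}^{-1}\sK_{PQ}$ is therefore analytic near $\lambda_*$, and $\sS(\lambda_*)=\sJ_{QQ}(\lambda_*)$. For nearby $\lambda>0$ it satisfies
\[
\sS'=\sJ_{QQ}'+\sK_{QP}\sJ_{PP}^{-1}\sJ_{PP}'\sJ_{PP}^{-1}\sK_{PQ}\leq\sJ_{QQ}'<0,
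\]
where the inequality extends to $\lambda=\lambda_*$ by continuity if $\lambda_*>0$. Furthermore $n_-(\sJ)=n_-(\sJ_{PP})+n_-(\sS)$, and $\sE/\det\sS$ is analytic and non-zero at $\lambda_*$.

If $\lambda_*>0$, the analytic eigenvalue branches of $\sS$ have negative derivatives at $\lambda_*$. So $\lambda_*$ has multiplicity $n_0(\sS(\lambda_*))$, and $n_-(\sJ)$ jumps across $\lambda_*$ by this multiplicity minus $|P|$. If $\lambda_*=0$ then $\sS(0)=\sJ_0$. Thus $\sE(0)=0$ exactly when $\sJ_0$ is singular, and $n_-(\sJ(\lambda))=n_-(\sJ_0)+n_0(\sJ_0)$ for small $\lambda>0$.

As $\lambda\to\infty$ we have $\sJ\to\sK$, so $n_-(\sJ)=0$ for large $\lambda$. The numbers $|P|$ add up to $N_+$ over $\lambda_*>0$. Summing the jumps gives the stated count. Since the count is non-negative, $n_-(\sJ_0)=N_+$ forces $n_0(\sJ_0)=0$, and the last assertion follows.
\end{proof}

The proof applies to any real symmetric positive definite $\sK$ and any $\gamma_j>0$. We next let $\tau>0$.

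\begin{theorem}\label{thm:tau}
If $\sJ_0$ is invertible then the number of eigenvalues of \eqref{eq:system} in $\Re\lambda\geq0$ is $N_+-n_-(\sJ_0)$ for all small $\tau\geq0$. Moreover \eqref{eq:system} is stable for every $\tau\geq0$ if and only if $N_+=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:K} the matrix $\sK^{-1}$ is uniformly bounded, while $\sF_j\to0$ as $|\lambda|\to\infty$ in $\Re\lambda\geq0$. The zeros of $\sE$ in this half-plane are therefore bounded uniformly in $\tau$. The first claim follows from Theorem \ref{thm:index} and Hurwitz's theorem.

If $N_+=0$ then each measure $\nu$ is non-negative and supported in $(-\infty,0]$. Thus $\Re\sF_j\leq0$ in $\Re\lambda\geq0$, away from a possible pole at $0$. By \eqref{eq:K} we get $\Re\,\bm c^*\sJ\bm c>0$ for $\lambda\neq0$ and $\bm c\neq0$, and $\sJ_0$ is positive definite. So $\sE$ has no zero.

If $N_+>0$, take a small closed disc in $\Re\lambda>0$ centred at some $\Lambda_{0,j}>0$, with no pole on its boundary. As $\tau\to\infty$ we have $\sG_{\omega_\lambda}\to0$, and hence $\sK^{-1}\to0$, uniformly on this disc. On its boundary $\sE/\det\sK$ then converges uniformly to $\prod(\Lambda_{0,j}-\lambda)$. By Rouch\'e's theorem $\sE$ has a zero in the disc for all large $\tau$.
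\end{proof}

\section{Examples}\label{sec:examples}

In this section we take the prototypical exponents. The first two examples revisit patterns of \cite[\S5]{GW} with $\kappa_L=\kappa_R=0$. Both use the building block of the gluing method \cite{WW,GW}, which is a spike at $x=0$ with flux $A$ on an interval of length $l$. Its shift and height satisfy
\begin{equation}\label{eq:block}
\frac{T_0+T_0^2}{2-T_0-T_0^2}=\omega_0A\coth\omega_0l,\qquad\xi=\frac{\tanh\omega_0l}{\omega_0I},
\end{equation}
and the inhibitor at $x=l$ equals $h_A(l)\equiv\xi\sech\omega_0l$.

\subsection{Example 1: One Boundary Spike}

Here $l=1$ and $B=0$. At $\tau=0$ the multiplier is $\mu=2$, so the spike is stable for every $A\geq0$ by Theorem \ref{thm:scalar}. The shift is large when $T_0\geq1/\sqrt3$. By Theorem \ref{thm:tau} and \eqref{eq:block}, the spike is therefore stable for every $\tau\geq0$ if and only if
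\[
\omega_0A\coth\omega_0\geq\frac{4+3\sqrt3}{11}.
\]
This threshold was obtained in \cite{GW} with the help of numerical plots of $\Re\sF(i\lambda_I)$.

\subsection{Example 2: Two Boundary Spikes with Arbitrary Fluxes}

Two-boundary-spike patterns correspond to the roots $l\in(0,1)$ of
\[
H(l)\equiv h_A(l)-h_B(1-l).
\]
In \cite{GW} the stability of the asymmetric patterns was determined partly by numerical computation, for $B=A$ and for $B=0$. The following criterion covers all fluxes.

\begin{proposition}
Let $A,B\geq0$, $\tau=0$, and $H(l)=0$. The corresponding NLEP system is stable if $H'(l)<0$. It has a zero eigenvalue if $H'(l)=0$. It has exactly one unstable eigenvalue, which is real, if $H'(l)>0$.
\end{proposition}

\begin{proof}
Let $l_1=l$, $l_2=1-l$, $t_j=\tanh\omega_0l_j$, and $d_j=t_j(2\sF_j(0)-1)$. Suppose first that $\Delta_1\Delta_2\neq0$. Then $d_j$ has the sign of $\Delta_j$. We have $\gamma_j=2t_j/\omega_0$, and $\omega_0\sK$ has diagonal entries $\coth\omega_0$ and off-diagonal entries $-1/\sinh\omega_0$. The addition formulas then give
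\[
\omega_0\sJ_0=\frac{\bm e\bm e^T}{t_1+t_2}-\diag(d_1,d_2),\qquad\bm e\equiv(\sech\omega_0l_1,\,-\sech\omega_0l_2)^T .
\]

Next we compute $H'$. Differentiating the boundary condition $\xi n(0)=A$ gives $\xi\,dy_0/d\xi=-\theta$, and hence $d(\xi^2I)/d\xi=2\xi I\sF(0)$ by \eqref{eq:F0}. Differentiating $\xi^2I=\omega_0^{-1}\xi\tanh\omega_0l$ with respect to $l$ now yields $\xi_j'/\xi_j=\omega_0(1-t_j^2)/d_j$. At a root of $H$ we therefore have
\[
\frac{H'(l)}{\omega_0h_A(l)}=\sum_{j=1}^2\Bigl(\frac{1-t_j^2}{d_j}-t_j\Bigr),\qquad
\frac{\det(\omega_0\sJ_0)}{\det(-\diag(d_1,d_2))}=-\frac{H'(l)}{\omega_0h_A(l)(t_1+t_2)}.
\]
The matrix $-\diag(d_1,d_2)$ has $N_+$ negative eigenvalues, and a non-negative rank-one term removes at most one of them. By the second identity it removes none if $H'<0$ and one if $H'>0$, while $\sJ_0$ is singular if $H'=0$. Theorem \ref{thm:index} now gives the result.

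If $\Delta_j=0$ then $n_j'(0)=0$, so that $\xi_j'=0$. The same argument applies after deleting the $j$th row and column and setting $1/d_j=0$.
\end{proof}

If $A,B>0$ then \eqref{eq:block} shows that $H\to+\infty$ as $l\to0$ and $H\to-\infty$ as $l\to1$. Whenever the roots of $H$ are simple, the patterns ordered by $l$ are thus alternately stable and unstable, and the first and last are stable. In particular a stable two-boundary-spike pattern then exists, however large $D$ is.

\subsection{Example 3: A Large Negative Shift}

For $\kappa>1$ the flux $-\sB w=(\kappa+T_0)w(0)$ is positive for every real $y_0$, so negative shifts also occur. We show that the conclusion of Corollary \ref{cor:conj}, stability for $\mu>1/\sF(0)$, can then fail.

As $y_0\to-\infty$ we have $\Delta\to\kappa-1>0$ and $\theta\to1$. The formulas \eqref{eq:F0} and \eqref{eq:Linvw} remain valid and give $\sF(0)>0$ and
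\[
I\sF'(0)=\langle\sL^{-1}w,w+\theta n\rangle=-\frac\theta2\int_0^\infty yn^2+\mathcal O(1)\longrightarrow-\infty .
\]
Fix $y_0$ so negative that $\sF'(0)<0$. By the implicit function theorem, \eqref{eq:nlep} has a positive eigenvalue for $\mu$ slightly larger than $1/\sF(0)$. A related instability for homogeneous Robin conditions and $3<p<5$ was found in \cite{MWW}.

\section{Discussion}\label{sec:discussion}

We have found the exact stability threshold of the shifted NLEP for $r\geq2$ and all non-negative shifts, and in doing so proved the conjecture of \cite{GW}. The underlying property \eqref{eq:NI} concerns one spike at a time and survives any symmetric coupling. For this reason the lack of a diagonalization is no obstacle for systems. When $\tau=0$ and $r\geq\max\{2,(p-1)/2\}$, stability can only be lost through a zero eigenvalue, and it is decided by the inertia of $\sJ_0$.

Several questions remain. First, we have not treated $1<r<2$, where the number $E$ in Lemma \ref{lem:measure} is negative and $\widehat f$ may change sign several times. Second, Example 3 shows that negative shifts need a different classification. Third, when $N_+>0$ we have not shown that stability is lost at a single value of $\tau$. Finally, the passage from \eqref{eq:gm} to \eqref{eq:system} is the formal one of \cite{GW}, and it omits the small eigenvalues associated with the drift of interior spikes.

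\appendix
\section{The Sign of $\sF'(0)$}\label{app:slope}

In this appendix we prove the last two assertions of Theorem \ref{thm:scalar}. Let $\Delta>0$ and define
\[
\theta_1\equiv\theta+\frac{\sigma T_0}{\Delta}\geq\theta\geq0,\qquad\zeta(y)\equiv\frac{2}{w(y)^2}\int_y^\infty n^2 .
\]
Since $n^2\leq-(w^2)'/2$ we have $0<\zeta\leq1$. We also have $\zeta'=2T(\zeta-T)$. We claim that
\begin{equation}\label{eq:slope}
2\sigma rI\sF'(0)=(r-\sigma)I+\theta_1\bigl(1+\theta\zeta(0)\bigr)w(0)^r+\theta\Bigl[\frac2rw(0)^r-(\sigma+2-r)\int_0^\infty w^r\zeta\Bigr].
\end{equation}
Both sides are continuous in $y_0$, so we may assume that $y_0>0$. By \eqref{eq:F0},
\[
I\sF'(0)=\langle f,\sL^{-1}w\rangle+\theta\langle f,\sL^{-1}n\rangle .
\]
Using $L(yw')=2w''$ and imposing the boundary condition we find
\begin{equation}\label{eq:Linvw}
\sL^{-1}w=\frac{w+\theta_1n}{2\sigma}-\frac{yn}{2}.
\end{equation}
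Since $fn=-(w^r)'/r$, this gives
\begin{equation}\label{eq:part1}
2\sigma r\langle f,\sL^{-1}w\rangle=(r-\sigma)I+\theta_1w(0)^r .
\end{equation}

Next, $L(nh)=(n^2h')'/n$ shows that $\sL^{-1}n=nh$, where $h'=-\zeta/(2T^2)$ and $h(0)=\zeta(0)/(2T_0\Delta)$. Hence
\[
2r\langle f,\sL^{-1}n\rangle=\frac{\zeta(0)w(0)^r}{T_0\Delta}-\int_0^\infty\frac{w^r\zeta}{T^2}.
\]
We substitute $\sigma/T^2=\sigma-(1/T)'$ and integrate by parts, using $(w^r\zeta)'=Tw^r((2-r)\zeta-2T)$ and $\int_0^\infty w^rT=w(0)^r/r$. The result is
\[
\sigma\int_0^\infty\frac{w^r\zeta}{T^2}=\frac{\zeta(0)w(0)^r}{T_0}+(\sigma+2-r)\int_0^\infty w^r\zeta-\frac2rw(0)^r .
\]
Since $(\sigma-\Delta)/(T_0\Delta)=\theta_1$, the last two identities and \eqref{eq:part1} give \eqref{eq:slope}.

Now let $r\geq\max\{2,\sigma\}$. If $r\geq\sigma+2$ then every term in \eqref{eq:slope} is non-negative. Otherwise $0<\sigma+2-r\leq\min\{2,\sigma\}$. We then use
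\[
\int_0^\infty w^r\zeta\leq\int_0^\infty w^rT+w(0)^r\int_0^\infty(1-T)\leq\Bigl(\frac1r+\frac{\log2}{\sigma}\Bigr)w(0)^r,
\]
which shows that the bracket in \eqref{eq:slope} is at least $-w(0)^r\log2$. As $\theta_1\geq\theta$, we conclude in both cases that
\[
2\sigma rI\sF'(0)\geq(r-\sigma)I+(1-\log2)\,\theta w(0)^r\geq0 .
\]
On the other hand, $\theta$ and $\theta_1$ tend to zero as $(y_0,\kappa)\to(0,0)$. If $r<\sigma$ then \eqref{eq:slope} gives $\sF'(0)<0$ for all sufficiently small $y_0$ and $\kappa$.

\end{document}
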